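\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Symmetries and Roots of Unity on the Canonical Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When an ideal point of the $\SL_2(\C)$ character variety strongly detects a boundary slope, the eigenvalues of that slope tend to roots of unity. Chesebro realized every root of unity in this way on non-canonical components, and left open whether canonical components realize them all. We show that they do, already for knots in $S^3$. For each $d$ we construct infinitely many hyperbolic knots whose canonical components realize every $d$-th root of unity at a single integral slope. The knots are periodic, and we compute their canonical components in the quotient orbifolds. As an application, we determine which polynomials divide an edge polynomial of the canonical factor of an $A$-polynomial.
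\end{abstract}

\maketitle

\section{Introduction}

The work of Culler and Shalen \cite{CS} produces an essential surface in a 3-manifold from each ideal point of a curve in its $\SL_2(\C)$ character variety. Cooper, Culler, Gillet, Long and Shalen \cite{CCGLS} found that the ideal point also carries a number. If it strongly detects a boundary slope, then the eigenvalues of that slope converge to roots of unity. We study which roots of unity arise on the component that contains the hyperbolic structure.

Let $M$ be the exterior of a hyperbolic knot and let $X(M)$ be its $\SL_2(\C)$ character variety. A {\em canonical component} $X_0(M)$ is an irreducible component containing the character of a discrete and faithful representation. An ideal point {\em strongly detects} the slope $\gamma$ if the trace of $\gamma$ is finite there and the trace of some other peripheral element has a pole. Writing the finite value as $\xi+\xi^{-1}$, we call $\xi$ a {\em limiting eigenvalue}. Our main result, proved in Section~\ref{section:main}, is the following.

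\begin{restatable}{thm}{maintheorem}\label{thm:main}
For every positive integer $d$ there are infinitely many hyperbolic knots in $S^3$ whose exterior $M$ has an integral slope $\gamma$ with the following property. For every $d$-th root of unity $\xi$, each canonical component $X_0(M)$ has an ideal point which strongly detects $\gamma$ with limiting eigenvalue $\xi$.
\end{restatable}

The authors of \cite{CCGLS} asked whether limiting eigenvalues other than $\pm1$ occur at all (see also \cite{CL}). Dunfield \cite{DunRoots} found hyperbolic manifolds with limiting eigenvalues of orders $4$ and $6$, and further examples are due to Kuppum and Zhang \cite{KZ}. Chesebro \cite{Che} then constructed, for each $d$, infinitely many one cusped hyperbolic manifolds whose character varieties realize every $d$-th root of unity. His curves of characters come from epimorphisms with non-trivial kernel, so they are not canonical. In \cite[Section 7]{Che} he left open the question of whether all roots of unity appear on canonical components. As far as we know, only finitely many orders have been observed there. Theorem~\ref{thm:main} answers the question affirmatively, and it does so for knots in $S^3$.

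The difficulty is to recognize that a given ideal point lies on a canonical component. For this we use the idea behind a theorem of Leach and Petersen \cite{LP}, who build on Long and Reid \cite{LR}. If a finite group $G$ acts on $M$ and the orbifold $M/G$ has a flexible cusp, then the canonical component of $M$ is pulled back from $M/G$, and so are its ideal points. Leach and Petersen use this to show that certain slopes are not detected on the canonical component. We use it to produce ideal points. Our knots cover orbifolds whose characters form the level curves of one explicit function on an irreducible surface, with the level determined by a cone angle. All but finitely many of these level curves are irreducible. Every ideal point that we find on such a curve therefore belongs to the same component as the hyperbolic structure.

Several ingredients have precedents. Characters of periodic knots were computed from a quotient link by Hilden, Lozano and Montesinos \cite{HLM} and by Paoluzzi and Porti \cite{PP}. Reid and Rouse \cite{RR} combined a varying period with an irreducibility theorem to obtain knots with non-integral traces. Chebyshev polynomials are a standard tool for twist regions; see \cite{MPvL}. The growth rates that we impose at infinity were suggested by the edgepath systems of Hatcher and Oertel \cite{HO}.

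The limiting eigenvalues on $X_0(M)$ are the roots of the edge polynomials of the corresponding factor of the $A$-polynomial, which we call the {\em canonical factor}. In Section~\ref{section:edge} we keep track of multiplicities and obtain a converse to the theorem of \cite{CCGLS}.

\begin{cor}\label{cor:edge}
A non-constant polynomial in $\C[y]$ divides an edge polynomial of the canonical factor of some hyperbolic knot in $S^3$ if and only if all of its roots are roots of unity. When it does, there are infinitely many such knots.
\end{cor}

\subsection{Organization}

Section~\ref{section:characters} explains how a curve of orbifold representations gives a canonical component. In Section~\ref{section:orbifolds} we define a three component link, the orbifolds obtained from it, and the knots which cover them. Section~\ref{section:reps} parametrizes representations of the link group by a surface. In Section~\ref{section:level} we study this surface near infinity and show that its general level curve is irreducible. Theorem~\ref{thm:main} is proved in Section~\ref{section:main}, and Corollary~\ref{cor:edge} in Section~\ref{section:edge}.

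\section{Character Varieties}\label{section:characters}

\subsection{Ideal Points}

We refer to \cite{CS,Shalen} for background. Let $M$ be the exterior of a hyperbolic knot with meridian $\mu$. For $\gamma\in\pi_1(M)$ let $I_\gamma$ be the function $\chi\mapsto\chi(\gamma)$ on $X(M)$. Each discrete and faithful character lies on exactly one component of $X(M)$, and this component is a curve \cite{Thurston,Shalen}. An {\em ideal point} of the curve is a point of its smooth projective model at which some $I_\gamma$ has a pole.

By Mostow--Prasad rigidity, any two discrete and faithful characters differ by complex conjugation, by the non-trivial homomorphism $\pi_1(M)\to\{\pm1\}$, or by both. These operations therefore permute the canonical components transitively. They preserve strongly detected slopes, and they change a limiting eigenvalue $\xi$ to one of $\pm\xi$, $\pm\bar\xi$.

\subsection{Symmetries and the Canonical Component}

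The next lemma is the form of the correspondence in \cite{LR,LP} that we need.

\begin{lemma}\label{lemma:pullback}
Let $G$ be a finite group of orientation preserving isometries of $M$, and let $Q=M/G$. Let $\rho_z:\pi_1^{orb}(Q)\to\SL_2(\C)$ be a family of representations depending regularly on a point $z$ of an irreducible curve $\mathcal C$. Let $\Phi(z)$ be the character of the restriction of $\rho_z$ to $\pi_1(M)$. Assume that some $\rho_z$ is discrete and faithful and that $\tr\rho_z(\mu)$ is not constant.
\begin{enumerate}
\item $\Phi$ is a dominant map from $\mathcal C$ to a canonical component of $X(M)$.
\item If $|G|$ is odd, then for $z$ outside a finite set, $\Phi(z')=\Phi(z)$ implies that $\rho_{z'}$ is conjugate to $\rho_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Phi(\mathcal C)$ is irreducible and contains a discrete and faithful character, so it lies in a canonical component. That component is a curve and $\Phi$ is not constant, which proves (1).

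For $z$ outside a finite set the character $\Phi(z)$ is irreducible. If $\Phi(z')=\Phi(z)$, we may then conjugate $\rho_{z'}$ to agree with $\rho_z$ on the normal subgroup $\pi_1(M)$. For each $\eta\in\pi_1^{orb}(Q)$ the matrix $\rho_z(\eta)^{-1}\rho_{z'}(\eta)$ centralizes $\rho_z(\pi_1(M))$, so it is $\pm I$. This defines a homomorphism $G\to\{\pm1\}$, which is trivial when $|G|$ is odd.
\end{proof}

\section{Orbifolds}\label{section:orbifolds}

Fix a positive integer $d$ and put
\[ h=2d(d+1). \]
Let $3=p_1<p_2<\dots<p_h$ be the first $h$ odd primes. Write $p_i=2k_i+1$ and $\Sigma=k_1+\dots+k_h$.

\subsection{An Augmented Pretzel Link}

The $i$-th {\em block} is the two string tangle consisting of a vertical column of $p_i$ half twists, followed on its right by one horizontal half twist. As $p_i$ is odd, one strand of the block joins the two upper endpoints and the other joins the two lower endpoints. Place the $h$ blocks in a row from left to right, add $d$ horizontal full twists, and close the row with two parallel arcs. The result is a link $J\cup A$, where $J$ is the component through the upper endpoints. Let $B$ be a small round circle encircling the two closing arcs, and let
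\[ \cL=J\cup A\cup B, \qquad \Gamma=\pi_1(S^3-\cL). \]
We fix the handedness of the twists in the course of computing $\Gamma$.

Orient both strands from left to right. Let $\mu_i$ and $\nu_i$ be the Wirtinger meridians of $J$ and $A$ at the right end of the $i$-th block, and let $\mu_0,\nu_0$ be those at the start of the row. The product $\delta=\mu_i\nu_i$ is a loop around both strands. It is independent of $i$ and is a longitude of $B$.

Let $v$ and $v'$ be the meridians at the upper and lower right ends of the $i$-th column, so that $vv'=\delta$. Put $g_i=\mu_{i-1}^{-1}v$. View the column as a 2-braid, with the pair of meridians $(\mu_{i-1}^{-1},v)$ at the top and $(\nu_{i-1},v'^{-1})$ at the bottom. We give all columns the handedness for which a half twist replaces a pair $(y_1,y_2)$ by $(y_1y_2y_1^{-1},y_1)$. A full twist then conjugates the pair by its product $g_i$, and so
\[ v'=g_i^{k_i}\mu_{i-1}g_i^{-k_i}. \]
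The other relation of the column follows from this one and $\mu_{i-1}\nu_{i-1}=vv'$. We let $J$ be the overstrand in the horizontal half twist, so that $\mu_i=v'$ and $v=\delta\mu_i^{-1}$. We choose the handedness of the $d$ full twists so that they conjugate both meridians by $\delta^d$. Finally, passing under $B$ conjugates both meridians by a meridian $t^{-1}$ of $B$.

It follows that $\Gamma$ is generated by $\mu_0,\dots,\mu_h,\delta,t$, with defining relations
\begin{equation}\label{eq:presentation}
\mu_i=g_i^{k_i}\mu_{i-1}g_i^{-k_i}\quad(1\le i\le h),\qquad t\delta=\delta t,\qquad t\mu_0t^{-1}=\delta^d\mu_h\delta^{-d},
\end{equation}
where $g_i=\mu_{i-1}^{-1}\delta\mu_i^{-1}$. The element
\[ \ell=t^{-1}\delta^d g_h^{k_h}\cdots g_1^{k_1} \]
commutes with $\mu_0$. Its homology class is
\begin{equation}\label{eq:homology}
[\ell]=(d-\Sigma)[\mu_0]+(d+\Sigma)[\nu_0]-[t].
\end{equation}

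\begin{lemma}\label{lemma:link}
The link $\cL$ is hyperbolic, and $A\cup B$ is a Hopf link. The elements $\mu_0$ and $\ell$ form a basis for a peripheral subgroup of $J$.
\end{lemma}

\begin{proof}
After $J$ is deleted, the strand of $A$ in each block is an unknotted arc. So $A\cup B$ is a Hopf link.

Flypes supported away from $B$ gather all of the horizontal half twists next to $B$ without changing the columns. Their number is even, since $h$ is even, so twisting along the disc bounded by $B$ removes them. The exterior of $\cL$ is thus homeomorphic to the exterior of the pretzel link $P(p_1,\dots,p_h)$ together with a circle around the two arcs joining the last column to the first.

The standard diagram of this pretzel link is connected, prime, reduced and alternating, and it is not the diagram of a $(2,q)$ torus link. By \cite{Menasco} the pretzel link is prime, non-split and hyperbolic. Adams \cite{Adams} proved that such an alternating link remains hyperbolic when it is augmented by a circle, perpendicular to the projection plane, which encircles two strands and meets the plane in non-adjacent regions. Hence $\cL$ is hyperbolic.

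The centralizer of $\mu_0$ is therefore a peripheral subgroup, and it contains $\ell$. The coefficient of $[t]$ is a homomorphism from this subgroup to $\Z$. It kills the primitive element $\mu_0$ and sends $\ell$ to $-1$, so $\mu_0$ and $\ell$ form a basis.
\end{proof}

\subsection{The Knots}

For distinct odd primes $r$ and $n$, let $Q=Q(r,n)$ be the orbifold whose underlying space is the exterior of $J$ and whose singular locus is $A\cup B$, with orders $r$ and $n$ respectively. Then
\[ \pi_1^{orb}(Q)=\Gamma/\langle\!\langle \nu_0^r,\,t^n\rangle\!\rangle. \]
Let $G=\Z/r\Z\times\Z/n\Z$, and map $\Gamma$ onto $G$ by $\mu_0\mapsto(0,0)$, $\nu_0\mapsto(1,0)$, $t\mapsto(0,1)$. The associated branched cover of the Hopf link $A\cup B$ is $S^3$, with $G$ rotating the two complex coordinates. Let $K=K(r,n)$ be the preimage of $J$ and let $M$ be its exterior, so that $Q=M/G$. Put
\[ \alpha=-e^{\pi i/r},\qquad \beta=-e^{\pi i/n}, \]
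and note that $\alpha^r=\beta^n=1$.

\begin{prop}\label{prop:knots}
There is an integer $N>2d$ such that the following hold for all distinct primes $r,n>N$.
\begin{enumerate}
\item $K$ is a hyperbolic knot and $G$ acts on $M$ by isometries. A peripheral subgroup of $M$ is generated by the meridian $\mu=\mu_0$ and by $\ell^{rn}$.
\item There is a discrete and faithful representation $\rho:\pi_1^{orb}(Q)\to\SL_2(\C)$ with $\tr\rho(\nu_0)=\alpha+\alpha^{-1}$ and $\rho(t)=\diag(\beta,\beta^{-1})$. The matrix $\rho(\delta)$ is diagonal and loxodromic, and it has no eigenvector in common with $\rho(\mu_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:link} and the hyperbolic Dehn surgery theorem for orbifold fillings \cite{Thurston,DM}, the orbifold $Q(r,n)$ is hyperbolic of finite volume once $r$ and $n$ are both large. We take $N$ large enough for this, and larger than $2d$ and $d+\Sigma$. By \eqref{eq:homology} the image of $\ell$ is $(d+\Sigma,-1)$, which generates $G$. So $K$ is connected and its peripheral subgroup is as stated. This proves (1).

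Torsion in $\pi_1^{orb}(Q)$ has odd order. A discrete subgroup of $\PSL_2(\C)$ without 2-torsion lifts to $\SL_2(\C)$ \cite{Culler}, so the holonomy has a lift $\rho$. The elements $\nu_0$ and $t$ act as rotations through $2\pi/r$ and $2\pi/n$, and their lifts have odd order. Their eigenvalues are therefore $\alpha^{\pm1}$ and $\beta^{\pm1}$, and we conjugate so that $\rho(t)=\diag(\beta,\beta^{-1})$.

The longitude $\delta$ of $B$ translates along the axis of $t$, so $\rho(\delta)$ is diagonal and loxodromic. The matrix $\rho(\mu_0)$ is parabolic, and in a discrete group a parabolic element cannot share a fixed point with a loxodromic one.
\end{proof}

From now on we fix a prime $r>N$, and with it the number $\alpha\ne\pm1$. Only $n$ will vary.

\section{Representations of the Link Group}\label{section:reps}

We use the notation
\[ a=\alpha+\alpha^{-1},\qquad b=m+m^{-1},\qquad x=u+u^{-1}, \]
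where $m$ and $u$ will be eigenvalues of $\mu_0$ and $\delta$. Define monic polynomials $S_k(w)$ of degree $k-1$ by $S_0=0$, $S_1=1$ and $S_{k+1}=wS_k-S_{k-1}$. Put
\[ \kappa(w)=w^2-abw+a^2+b^2-4,\qquad \phi_k(w)=ab-w-\kappa(w)S_k(w)S_{k+1}(w). \]
For $k\geq1$ the polynomial $\phi_k$ has degree $2k+1$ in $w$ and leading coefficient $-1$.

\subsection{Twist Region Lemmas}

In this subsection $k\geq 1$ is fixed, and we abbreviate $S=S_k(w)$ and $S'=S_{k+1}(w)$. If $g\in\SL_2(\C)$ has trace $w$, then the Cayley--Hamilton theorem gives
\[ g^{k+1}=S'g-SI,\qquad g^k=S'I-Sg^{-1}. \]
Taking determinants gives $S^2+S'^2-wSS'=1$.

\begin{lemma}\label{lemma:block}
Let $X,V\in\SL_2(\C)$ have traces $b$ and $a$ respectively. Put
\[ g=X^{-1}V,\qquad w=\tr g,\qquad X^+=g^kXg^{-k},\qquad D=VX^+. \]
\begin{enumerate}
\item We have $\tr D=\phi_k(w)$ and $\tr(X^{-1}D)=\tr((X^+)^{-1}D)=a$.
\item If $D=\diag(u,u^{-1})$, then the upper right entries of $X$ and $X^+$ satisfy
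\[ u(S'-uS)X^+_{12}=(uS'-S)X_{12}. \]
\item If $D=\diag(u,u^{-1})$ and $Xe=me$, then the first coordinates of the vectors $e$ and $g^ke$ satisfy
\[ (S'-uS)(g^ke)_1=(S'^2-amSS'+m^2S^2)\,e_1. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $X=Vg^{-1}$ we have $Dg^{k+1}V^{-1}=Vg^k$. Expanding both powers of $g$ gives
\begin{equation}\label{eq:linear}
D(S'X^{-1}-SV^{-1})=S'V-SX.
\end{equation}
The matrix $S'X^{-1}-SV^{-1}=g^{k+1}V^{-1}$ has determinant one, so its inverse is its adjugate $S'X-SV$. Thus $D=(S'V-SX)(S'X-SV)$. As $\tr(VX)=ab-w$,
\[ \tr D=(1+wSS')(ab-w)-SS'(a^2+b^2-4)=\phi_k(w). \]
Both $X^{-1}D=g^{k+1}Vg^{-k-1}$ and $(X^+)^{-1}D$ are conjugate to $V$, which proves (1).

The upper right entry of \eqref{eq:linear} reads $(S'-uS)V_{12}=(S-uS')X_{12}$. From $X^+=V^{-1}D$ we get $X^+_{12}=-V_{12}/u$, and (2) follows.

For (3), apply \eqref{eq:linear} to $e$, take first coordinates, and use $V=aI-V^{-1}$. This gives
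\[ (S'-uS)(V^{-1}e)_1=(aS'-mS-um^{-1}S')\,e_1. \]
Now substitute this into $(g^ke)_1=S'e_1-mS(V^{-1}e)_1$.
\end{proof}

\begin{lemma}\label{lemma:kappa}
If $\phi_k(w)=u+u^{-1}$, then $\kappa(u+u^{-1})=\kappa(w)(S'-uS)(S'-u^{-1}S)$.
\end{lemma}

\begin{proof}
The polynomial $\kappa$ is invariant under $w\mapsto ab-w$, and $ab-x=w+\kappa(w)SS'$. Therefore
\[ \kappa(x)=\kappa(w)\bigl(1+SS'(2w-ab+\kappa(w)SS')\bigr)=\kappa(w)\bigl(1+(w-x)SS'\bigr). \]
The last factor equals $S^2+S'^2-xSS'$.
\end{proof}

\subsection{A Surface of Representations}

Define
\[ \cS=\{(m,u,w_1,\dots,w_h)\in(\C^*)^2\times\C^h \;:\; \phi_{k_i}(w_i)=u+u^{-1}\text{ for all }i\}. \]
Let $\cU\subset\cS$ be the open set where $u\neq\pm1$ and $\kappa(x)\neq0$. With $S=S_{k_i}(w_i)$ and $S'=S_{k_i+1}(w_i)$, put
\[ \tau_i=\frac{uS'-S}{u(S'-uS)},\qquad l_i=\frac{S'^2-amSS'+m^2S^2}{S'-uS}, \]
and
\[ \Theta=u^{2d}\,\tau_1\cdots\tau_h,\qquad \Lambda=u^d\,l_1\cdots l_h. \]
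By Lemma~\ref{lemma:kappa} these functions are regular on $\cU$, and the $\tau_i$ do not vanish there. For a prime $n>N$ other than $r$, with $\beta=-e^{\pi i/n}$ as before, let
\[ \cU_n=\{z\in\cU:\Theta(z)=\beta^2\}. \]

\begin{prop}\label{prop:family}
There is a family of representations $\rho_z:\pi_1^{orb}(Q(r,n))\to\SL_2(\C)$, depending regularly on $z\in\cU_n$, with the following properties.
\begin{enumerate}
\item $\rho_z(t)=\diag(\beta,\beta^{-1})$, $\rho_z(\delta)=\diag(u,u^{-1})$ and $\tr\rho_z(g_i)=w_i$.
\item The matrices $\rho_z(\mu_0)$ and $\rho_z(\ell)$ have a common eigenvector, with eigenvalues $m$ and $\beta^{-1}\Lambda$ respectively.
\item Some $\rho_z$ is discrete and faithful.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D=\diag(u,u^{-1})$ with $u\neq\pm1$. For $X\in\SL_2(\C)$, the conditions $\tr X=b$ and $\tr(X^{-1}D)=a$ determine the diagonal entries of $X$ and the product of the other two:
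\begin{equation}\label{eq:entries}
X_{11}=\frac{bu-a}{u-u^{-1}},\qquad X_{22}=\frac{a-bu^{-1}}{u-u^{-1}},\qquad X_{12}X_{21}=-\frac{\kappa(x)}{x^2-4}.
\end{equation}
When $\kappa(x)\neq0$, the solutions are thus parametrized by the upper right entry $\tau\in\C^*$. We write them as $X(\tau)$. Define
\[ \rho_z(t)=\diag(\beta,\beta^{-1}),\qquad \rho_z(\delta)=D,\qquad \rho_z(\mu_0)=X(1),\qquad \rho_z(\mu_i)=X(\tau_1\cdots\tau_i). \]

To check the $i$-th relation in \eqref{eq:presentation}, choose matrices $X$ and $V$ with $\tr X=b$, $\tr V=a$ and $\tr(X^{-1}V)=w_i$. Form $g$ and $X^+$ as in Lemma~\ref{lemma:block}, with $k=k_i$. By part (1) of that lemma we can conjugate so that $VX^+=D$. After a further diagonal conjugation, $X=\rho_z(\mu_{i-1})$. Parts (1) and (2) now give $X^+=\rho_z(\mu_i)$. Hence $g=X^{-1}D(X^+)^{-1}=\rho_z(g_i)$, and the relation holds.

The last relation in \eqref{eq:presentation} reads $X(\beta^2)=X(\Theta)$, which holds on $\cU_n$. The matrices $\rho_z(\nu_0)$ and $\rho_z(t)$ have eigenvalues $\alpha^{\pm1}$ and $\beta^{\pm1}$, so they have orders $r$ and $n$. Thus $\rho_z$ is a representation of the orbifold group satisfying (1).

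Let $e$ be an eigenvector of $X(1)$ with eigenvalue $m$. It spans its eigenspace, so it is also an eigenvector of $\rho_z(\ell)$. Its first coordinate is non-zero because $X(1)_{12}\neq0$. The vector $\rho_z(g_{i-1}^{k_{i-1}}\cdots g_1^{k_1})e$ is an $m$-eigenvector of $\rho_z(\mu_{i-1})$. By Lemma~\ref{lemma:block}(3), applying $\rho_z(g_i^{k_i})$ multiplies its first coordinate by $l_i$. Applying $\rho_z(t^{-1}\delta^d)$ multiplies first coordinates by $\beta^{-1}u^d$. This proves (2).

Finally, let $\rho$ be the representation in Proposition~\ref{prop:knots}(2). Write $\rho(\delta)=\diag(u,u^{-1})$, let $m$ be the eigenvalue of $\rho(\mu_0)$, and let $w_i=\tr\rho(g_i)$. Then $u\neq\pm1$. The off-diagonal entries of $\rho(\mu_0)$ are non-zero, so $\kappa(x)\ne0$ by \eqref{eq:entries}, and after a diagonal conjugation $\rho(\mu_0)=X(1)$.

The element $\delta\mu_i^{-1}$ is a meridian of $A$, so Lemma~\ref{lemma:block} applies with $X=\rho(\mu_{i-1})$ and $V=\rho(\delta\mu_i^{-1})$. It shows that $z=(m,u,w_1,\dots,w_h)$ lies in $\cU$ and that $\rho(\mu_i)=X(\tau_1\cdots\tau_i)$. The last relation in \eqref{eq:presentation} gives $\Theta(z)=\beta^2$. Hence $\rho=\rho_z$, which proves (3).
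\end{proof}

\section{The Level Curves}\label{section:level}

Our goal in this section is Proposition~\ref{prop:irreducible}, which says that $\cU_n$ is irreducible for large $n$. We first show that $\cS$ is irreducible, and then expand $\Theta$ in two different places. The first expansion will also supply the ideal points.

\begin{lemma}\label{lemma:surface}
The set $\cS$ is an irreducible surface. Given an embedding of $\C(m,u)$ in a field $F$, any choice of roots $w_i\in F$ of the polynomials $\phi_{k_i}(w)-u-u^{-1}$ extends it to an embedding of $\C(\cS)$.
\end{lemma}

\begin{proof}
Consider the $u$-adic valuation on $\C(m,u)$. The constant term of $\phi_{k_i}(w)-u-u^{-1}$ has valuation $-1$, the other coefficients are integral, and the leading coefficient is $-1$. Every root therefore has valuation $-1/p_i$, so the polynomial is irreducible of degree $p_i$.

The degrees $p_i$ are pairwise coprime, so the tensor product of the corresponding extensions of $\C(m,u)$ is a field. The ring defined by the equations of $\cS$ is a free module of finite rank over $\C[m^{\pm1},u^{\pm1}]$. It therefore embeds in this field, and both assertions follow.
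\end{proof}

\subsection{Behavior at Infinity}

Introduce coordinates $s=u/m$ and $c=u^d/m^{d+1}$ on $(\C^*)^2$, so that
\[ m=s^d/c,\qquad u=s^{d+1}/c. \]

\begin{lemma}\label{lemma:corner}
There are functions $\omega_1,\dots,\omega_h$ of $(s,c)$, holomorphic near $\{0\}\times\C^*$ and with Taylor series in $\C[c^{\pm1}][[s]]$, such that
\[ (m,u,\omega_1/m,\dots,\omega_h/m)\in\cU \]
for $s\neq0$. At these points
\[ \Theta=\alpha^{-h}c^{-2d}+O(s),\qquad m^{\Sigma-d-1}\Lambda=\alpha^{\Sigma}c+O(s), \]
where $O(s)$ denotes a holomorphic function vanishing on $s=0$.
\end{lemma}

\begin{proof}
Write $k=k_i$ and $p=p_i$, and substitute $w=\omega/m$. The expressions $m^2\kappa(w)$, $m^{k-1}S_k(w)$ and $m^kS_{k+1}(w)$ are polynomials in $m$ and $\omega$. At $m=0$ they equal $(\omega-\alpha)(\omega-\alpha^{-1})$, $\omega^{k-1}$ and $\omega^k$ respectively. Also $m^p/u=s^{d(p-1)-1}c^{1-p}$, and the exponent of $s$ is positive. Hence
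\[ m^p\bigl(\phi_k(\omega/m)-u-u^{-1}\bigr) \]
lies in $\C[s,c^{\pm1},\omega]$, and at $s=0$ it equals $-\omega^{p-2}(\omega-\alpha)(\omega-\alpha^{-1})$.

Since $\alpha\neq\pm1$, the root $\omega=\alpha$ is simple. The implicit function theorem and Hensel's lemma give a solution $\omega_i=\alpha+O(s)$ of the required kind. We have $u^2\kappa(x)=1+O(s)$, so the resulting points lie in $\cU$ when $s$ is small and non-zero.

Put $P=m^{k-1}S_k(w_i)=\alpha^{k-1}+O(s)$ and $P'=m^kS_{k+1}(w_i)=\alpha^k+O(s)$. Using $u=sm$ we find
\[ s\tau_i=\frac{sP'-P}{P'-sm^2P}=-\alpha^{-1}+O(s),\qquad
m^kl_i=\frac{P'^2-am^2PP'+m^4P^2}{P'-sm^2P}=\alpha^{k}+O(s). \]
The formulas for $\Theta$ and $\Lambda$ follow, because $h$ is even, $u^{2d}=s^hc^{-2d}$ and $u^d=c\,m^{d+1}$.
\end{proof}

\subsection{Irreducibility}

To leading order, $\Theta$ is a $2d$-th power in Lemma~\ref{lemma:corner}. This is the source of the roots of unity. The next lemma shows that $\Theta$ is not a power globally, and this will place all $2d$ branches on a single curve.

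\begin{lemma}\label{lemma:notpower}
The function $\Theta$ is not a $j$-th power in $\C(\cS)$ for any $j>1$.
\end{lemma}

\begin{proof}
We construct an embedding of $\C(\cS)$ in $\C(m)((\varepsilon))$ under which $\Theta$ has order one. Put
\[ u_0=m\alpha,\qquad x_0=u_0+u_0^{-1},\qquad y_0=m\alpha^{-1}+m^{-1}\alpha. \]
Then $x_0+y_0=ab$ and $\kappa(w)=(w-x_0)(w-y_0)$, and $x_0\neq y_0$ in $\C(m)$. Recall that $k_1=1$, and that $S_1=1$ and $S_2=w$. Expanding both sides verifies the identity
\begin{equation}\label{eq:quartic}
w^2-\phi_1(w)w+1=(w^2-x_0w+1)(w^2-y_0w+1).
\end{equation}
The right side has a simple zero at $w=u_0^{-1}$. In particular $\phi_1(u_0^{-1})=x_0$.

Set $w_1=u_0^{-1}+\varepsilon$. By Hensel's lemma there is a power series $u$ with constant term $u_0$ such that $u+u^{-1}=\phi_1(w_1)$. It is not constant, so it is transcendental over $\C(m)$. The left side of \eqref{eq:quartic} at $w_1$ is $(w_1-u)(w_1-u^{-1})$, and $w_1-u$ is a unit. Hence
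\[ \tau_1=\frac{w_1-u^{-1}}{w_1-u} \]
has order one in $\varepsilon$.

Now let $i\geq2$, and write $k=k_i$, $S=S_k(y_0)$ and $S'=S_{k+1}(y_0)$. We have $\phi_k(y_0)=ab-y_0=x_0$ and
\[ \frac{d\phi_k}{dw}(y_0)=-1-(y_0-x_0)SS'=-(S'-u_0S)(S'-u_0^{-1}S). \]
As $m\to\infty$ the ratio $S'/S$ is asymptotic to $m/\alpha$. Since $\alpha^2\neq1$, it equals neither $u_0$ nor $u_0^{-1}$, so both factors are non-zero in $\C(m)$. By Hensel's lemma there is a power series $w_i$ with constant term $y_0$ such that $\phi_k(w_i)=u+u^{-1}$. The non-vanishing of the same two factors shows that $\tau_i$ is a unit.

By Lemma~\ref{lemma:surface} these series define an embedding of $\C(\cS)$. The image of $\Theta=u^{2d}\tau_1\cdots\tau_h$ has order one.
\end{proof}

\begin{prop}\label{prop:irreducible}
For all but finitely many $\zeta\in\C^*$, the set $\{z\in\cU:\Theta(z)=\zeta\}$ is an irreducible curve. In particular, $\cU_n$ is an irreducible curve for all sufficiently large primes $n$.
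\end{prop}

\begin{proof}
Let $E$ be the algebraic closure of $\C(\Theta)$ in $\C(\cS)$. By Bertini's theorem \cite[Chapter II, Section 6.3]{Shaf}, the general fiber of $\Theta:\cU\to\C^*$ is irreducible provided that $E=\C(\Theta)$.

Lemmas~\ref{lemma:surface} and~\ref{lemma:corner} give an embedding of $\C(\cS)$ in $\C(c)((s))$ under which $\Theta$ has constant term $\alpha^{-h}c^{-2d}$. This term is transcendental over $\C$. So the $s$-adic valuation is trivial on $\C(\Theta)$, and hence on its algebraic extension $E$. Taking constant terms therefore embeds $E$ in $\C(c)$ and carries $\C(\Theta)$ onto $\C(c^{2d})$.

The fields between $\C(c^{2d})$ and $\C(c)$ are the fields $\C(c^{2d/j})$ with $j$ dividing $2d$. Thus $E$ is generated by a $j$-th root of $\Theta$ for some $j$. By Lemma~\ref{lemma:notpower} we have $j=1$.

The last assertion holds because the numbers $\beta^2=e^{2\pi i/n}$ are distinct.
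\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{section:main}

We repeat the statement before proving it.

\maintheorem*

\begin{proof}
We will realize all $2d$-th roots of unity. This set is closed under negation and complex conjugation, so by Section~\ref{section:characters} it is enough to treat one canonical component.

Let $n>N$ be a prime other than $r$ for which $\cU_n$ is irreducible. By Proposition~\ref{prop:irreducible} this excludes only finitely many primes. Let $M$ be the exterior of $K(r,n)$, and put
\[ \gamma=\bigl(\ell\mu^{\Sigma-d-1}\bigr)^{rn}. \]
By Proposition~\ref{prop:knots}(1), the elements $\mu$ and $\gamma$ form a basis for a peripheral subgroup of $M$. So $\gamma$ is an integral slope. By Proposition~\ref{prop:family}(2) and $\beta^n=1$, the matrices $\rho_z(\mu)$ and $\rho_z(\gamma)$ have eigenvalues $m$ and
\begin{equation}\label{eq:y}
y=\bigl(m^{\Sigma-d-1}\Lambda\bigr)^{rn}
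\end{equation}
on a common eigenvector.

Let $c_0$ be any of the $2d$ solutions of
\begin{equation}\label{eq:c0}
\alpha^{-h}c_0^{-2d}=\beta^2.
\end{equation}
It is a simple solution. By Lemma~\ref{lemma:corner} and the implicit function theorem, there is a holomorphic function $c(s)$ with $c(0)=c_0$ along which $\Theta=\beta^2$. This gives a punctured disc in $\cU_n$. Its coordinates are meromorphic at $s=0$, and $s=u/m$. It is therefore a punctured neighborhood of a point $\hat z$ of the smooth projective model of $\cU_n$, with local parameter $s$. At $\hat z$ the function $m=s^d/c(s)$ vanishes to order $d$. By Lemma~\ref{lemma:corner} and $\alpha^r=1$,
\[ y(\hat z)=(\alpha^{\Sigma}c_0)^{rn}=c_0^{rn}. \]

In particular $\tr\rho_z(\mu)$ is not constant on $\cU_n$. By Proposition~\ref{prop:family}(3) and Lemma~\ref{lemma:pullback}(1), restriction to $\pi_1(M)$ gives a dominant map $\Phi$ from $\cU_n$ to a canonical component $X_0(M)$. It extends to the smooth projective models. At $\Phi(\hat z)$ the function $I_\mu$ has a pole, while $I_\gamma$ has the value $c_0^{rn}+c_0^{-rn}$. So $\Phi(\hat z)$ is an ideal point of $X_0(M)$ which strongly detects $\gamma$ with limiting eigenvalue $c_0^{rn}$.

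Raising \eqref{eq:c0} to the power $rn$ shows that $c_0^{rn}$ is a $2d$-th root of unity. Two solutions of \eqref{eq:c0} differ by a $2d$-th root of unity, and $rn$ is prime to $2d$. The $2d$ solutions therefore give distinct values of $c_0^{rn}$, and so every $2d$-th root of unity occurs.

Finally, $M$ has a group of isometries of order $rn$. The isometry group of a hyperbolic knot complement is finite, so a given knot equals $K(r,n)$ for only finitely many $n$. Hence we obtain infinitely many knots.
\end{proof}

The cusp of $Q$ is a torus, so it is flexible. By \cite[Theorem 1.1]{LP}, each of these ideal points detects an essential surface which is invariant under $G$.

\section{Edge Polynomials}\label{section:edge}

Let $\gamma',\gamma$ be a basis for a peripheral subgroup of a hyperbolic knot exterior $M$. Consider the pairs $(m,y)$ of eigenvalues of $\gamma'$ and $\gamma$ on a common eigenvector, for representations whose characters lie in $X_0(M)$. The closure of this set is a plane curve. Its defining polynomial $f(m,y)$, taken without repeated factors and divisible by neither variable, is the canonical factor of the $A$-polynomial in this basis.

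If $f(0,y)$ is not a monomial, then the Newton polygon of $f$ has a side corresponding to $\gamma$. The {\em edge polynomial} of that side is $f(0,y)$ with any factors of $y$ removed. By \cite{CCGLS}, all of its roots are roots of unity.

We will use a theorem of Dunfield \cite[Theorem 3.1 and Corollary 3.2]{DunCyclic}. For a hyperbolic knot in $S^3$, the restriction map $X_0(M)\to X(\partial M)$ is birational onto its image.

\begin{prop}\label{prop:multiplicity}
For the knots and canonical components constructed in Section~\ref{section:main}, the edge polynomial corresponding to $\gamma$ is divisible by $(y^{2d}-1)^d$.
\end{prop}

\begin{proof}
Take $\gamma'=\mu$, and define $\Psi:\cU_n\to(\C^*)^2$ by $\Psi(z)=(m,y)$, with $y$ as in \eqref{eq:y}. The image of $\Psi$ lies in the curve $f=0$. We claim that $\Psi$ is injective outside a finite set.

Suppose that $\Psi(z)=\Psi(z')$, with $z$ and $z'$ outside a suitable finite set. Dunfield's theorem gives $\Phi(z)=\Phi(z')$. Since $|G|=rn$ is odd, Lemma~\ref{lemma:pullback}(2) shows that $\rho_z$ and $\rho_{z'}$ are conjugate. So $z$ and $z'$ have the same coordinates $w_i=\tr\rho_z(g_i)$. The conjugating matrix commutes with $\diag(\beta,\beta^{-1})$, so it is diagonal, and the coordinates $u$ agree as well. This proves the claim.

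Thus $\Psi$ is birational onto its image. Let $\xi$ be a $2d$-th root of unity, and let $\hat z$ be the point found in Section~\ref{section:main} with $y(\hat z)=\xi$. It determines a branch of $f=0$ through $(0,\xi)$ on which $m$ vanishes to order $d$. The multiplicity of $\xi$ as a root of $f(0,y)$ is the intersection number of $f=0$ with the line $m=0$ at $(0,\xi)$. This number is the sum of the orders of $m$ on the branches through that point, so it is at least $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
The condition is necessary by \cite{CCGLS}. Conversely, suppose that all roots of a polynomial are roots of unity. Choose $d$ to be a common multiple of their orders which is at least the degree of the polynomial. Then the polynomial divides $(y^{2d}-1)^d$, and Proposition~\ref{prop:multiplicity} applies to infinitely many knots.
\end{proof}

\begin{remark}
The proof gives no explicit lower bound for the primes $r$ and $n$, since we have not made the Dehn surgery theorem or Bertini's theorem effective. It also uses more twist regions as $d$ grows. We do not know whether every root of unity is a limiting eigenvalue on the canonical component of a knot whose exterior contains no closed essential surface.
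\end{remark}

\end{document}
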